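# A short proof of the classification of pairwise transitive 2-designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers and Praeger classified the pairwise transitive 2-designs using the classifications of 2-transitive groups, of primitive almost simple rank 3 groups and of imprimitive quasiprimitive rank 3 groups, together with computer calculations. We prove their theorem with no classification of rank 3 groups and no computer. The key step is a counting lemma: in a non-symmetric example, a point stabiliser is primitive on the blocks through that point.

## 1. Introduction

Let $\mathcal D=(\mathcal P,\mathcal B)$ be a $2$-$(v,k,\lambda)$ design with $2<k<v$, and let $G\le\operatorname{Aut}\mathcal D$. The design is *$G$-pairwise transitive* if $G$ is transitive on each of five (possibly empty) sets of ordered pairs: distinct points, incident point–block pairs, non-incident point–block pairs, distinct intersecting blocks, and disjoint blocks.

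**Theorem** (Devillers–Praeger [DP, Theorem 1.1]). *The design $\mathcal D$ is $G$-pairwise transitive if and only if $(\mathcal D,G)$ appears in one of the following tables, or arises from one of the rows S2–S7 by complementing the blocks.*

| | $\mathcal D$ | $(v,k,\lambda)$ | $G$ |
|---|---|---|---|
| S1 | all $(v-1)$-subsets | $(v,v-1,v-2)$ | any 2-transitive group |
| S2 | $PG_{d-2}(d-1,q)$, $d\ge3$ | $\left(\frac{q^d-1}{q-1},\frac{q^{d-1}-1}{q-1},\frac{q^{d-2}-1}{q-1}\right)$ | $PSL(d,q)\le G\le P\Gamma L(d,q)$ |
| S3 | $PG_2(3,2)$ | $(15,7,3)$ | $A_7$ |
| S4 | $H(11)$ | $(11,5,2)$ | $PSL(2,11)$ |
| S5 | Higman's design | $(176,50,14)$ | $HS$ |
| S6 | $\mathcal S^-(2m)$, $m\ge2$ | $(2^{2m},2^{2m-1}-2^{m-1},2^{2m-2}-2^{m-1})$ | $2^{2m}{:}G_0$, where $Sp(2m/e,2^e)'\trianglelefteq G_0\le Sp(2m,2)$, $e\mid m$ |
| S7 | $\mathcal S^-(2m)$, $m=3e$ | as in S6 | $2^{2m}{:}G_0$, where $G_2(2^e)'\trianglelefteq G_0\le Sp(6,2^e).e$ |

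| | $\mathcal D$ | $(v,k,\lambda)$ | $G$ |
|---|---|---|---|
| Q1 | $AG(f,q)$, $q^{f-1}>2$ | $\left(q^f,q^{f-1},\frac{q^{f-1}-1}{q-1}\right)$ | $ASL(f,q)\le G\le A\Gamma L(f,q)$ |
| Q2 | $AG(4,2)$ | $(16,8,7)$ | $2^4{:}A_7$ |
| Q3 | $AG(2,4)$ | $(16,4,1)$ | $A\Gamma L(1,16)$ |
| Q4 | $AG(3,2)$ | $(8,4,3)$ | $PSL(2,7)$ |
| Q5 | $H(12)$ | $(12,6,5)$ | $M_{11}$ |
| Q6 | $PG_1(d-1,q)$, $d\ge4$ | $\left(\frac{q^d-1}{q-1},q+1,1\right)$ | $PSL(d,q)\le G\le P\Gamma L(d,q)$ |
| Q7 | a $PSL(3,4)$-orbit of hyperovals in $PG(2,4)$ | $(21,6,4)$ | $PSL(3,4)\le G\le P\Sigma L(3,4)$ |
| Q8 | $\mathcal M_{22}$ | $(22,6,5)$ | $M_{22}\le G\le M_{22}.2$ |

Each group acts in its usual 2-transitive representation of degree $v$. The blocks of $PG_i(d-1,q)$ are the $i$-dimensional projective subspaces, and those of $AG(f,q)$ are the affine hyperplanes. The designs $H(11)$, $H(12)$ and $\mathcal M_{22}$ are the unique $2$-$(11,5,2)$, $3$-$(12,6,2)$ and $3$-$(22,6,1)$ designs. The blocks of $\mathcal S^-(2m)$ are the translates of the zero set of an elliptic quadratic form on $\mathbb F_2^{2m}$.

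### Previous work

The symmetric designs in the theorem were classified by Kantor [K2]. The only proof of the full theorem that I know is that of [DP]. Besides the list of 2-transitive groups, its non-symmetric part uses:

- the primitive almost simple rank 3 groups [Ba, KL, LS], which give a 29-row case analysis;
- the imprimitive quasiprimitive rank 3 groups [DGLPP];
- a structure theorem from [DGLP], and an analysis of subgroups of $\Gamma L(1,p^n)$ based on results of Foulser, Zsigmondy and Hering;
- Magma computations in each of its three main cases.

More recently, Chen, Hua, Li and Wu studied locally primitive designs [CHLW1] and classified the locally 2-homogeneous ones [CHLW2], using Magma for sporadic cases. Their list overlaps the one above, but they assume local conditions that are not among our hypotheses. We do not use their results.

### What is new

We give a new proof of the non-symmetric case that needs none of the four items above. Its main ingredient is Lemma 2, which *derives* primitivity of a point stabiliser on the blocks through the point. The number of these blocks can then be read off from the point stabiliser, and elementary arithmetic determines the design. The subgroups of $\Gamma L(1,p^n)$ are handled by one inequality.

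For symmetric designs we reproduce Kantor's short argument, because it also yields the groups. No novelty is claimed for that section. Like [DP], the proof depends on the classification of finite simple groups through the list of 2-transitive groups.

## 2. Quoted results

A finite 2-transitive group $G$ of degree $v$ is as in (F1) or (F2). See [C2, §§7.3–7.4], [DM, §7.7] and [Li, Appendix 1].

**(F1) Almost simple type.** The socle $T$ is one of:

1. $A_v$;
2. $PSL(d,q)$ with $d\ge3$, acting on projective points, with $G\le P\Gamma L(d,q)$;
3. $PSL(2,q)$, $PSU(3,q)$ ($q\ge3$), $Sz(q)$ or $Ree(q)'$, of degree $q+1$, $q^3+1$, $q^2+1$ or $q^3+1$ respectively;
4. $Sp(2n,2)$ with $n\ge3$, of degree $2^{n-1}(2^n\pm1)$, with $G=T$;
5. a Mathieu group, 3-transitive of degree $11$, $12$, $22$, $23$ or $24$;
6. $PSL(2,11)$, $A_7$, $HS$ or $Co_3$, of degree $11$, $15$, $176$ or $276$ respectively, with $G=T$.

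Inequivalent 2-transitive actions of the same degree occur only in item 2, for the first three groups of item 6, and for 3-transitive groups of degree 6 or 12. There are then exactly two such actions. The only socles occurring in two consecutive degrees are $A_5$ (degrees 5, 6), $PSL(2,7)$ (degrees 7, 8), and $PSL(2,11)$ and $M_{11}$ (degrees 11, 12).

**(F2) Affine type.** Here $G=V{:}G_0$ with $V=\mathbb F_p^n$, and one of the following holds.

- (a) $G_0\le\Gamma L(1,p^n)$.
- (b) $V=\mathbb F_q^a$ and $L\trianglelefteq G_0\le\Gamma L(a,q)$, where $L$ is $SL(a,q)$ ($a\ge2$), $Sp(a,q)'$ ($a\ge4$) or $G_2(q)'$ ($a=6$, $q$ even). The group $L$ is transitive on $V\setminus\{0\}$.
- (c) $v=16$ and $G_0=A_7$. Here $G$ is 3-transitive.
- (d) $p$ is odd and $-1\in G_0$. Moreover, either $n=2$ and $p\nmid|G_0|$, or $v=3^4$ and $|G_0|$ divides $3840$, or $v=3^6$ and $G_0=SL(2,13)$.

**(F3) Cameron's extension theorem** [C1]. If a $3$-$(v,k,\mu-1)$ design with $k<v-1$ is an extension of a symmetric design, then $(v,k)$ is one of
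$$(4\mu,2\mu),\qquad \bigl(\mu(\mu^2+3\mu+1),\ \mu(\mu+1)\bigr),\qquad (112,12),\qquad (496,40).$$
Its proof is an elementary counting argument.

**(F4) First cohomology** (see [JP] and [K2]; needed only for Kantor's argument). Let $L\ne SL(a,2)$ be as in (F2b). If $q$ is even and $L$ is $SL(2,q)$, $Sp(a,q)'$ or $G_2(q)'$, then $H^1(L,V)$ has dimension 1 over $\mathbb F_q$. Otherwise it is zero.

We also use the standard structure of the point stabilisers in (F1), stated where needed [DM, At], and classical facts about the examples [CvL, At, K1]. In particular:

- The $3$-$(8,4,1)$ design is unique, and is $AG(3,2)$.
- $\operatorname{Aut}\mathcal S^-(2m)=2^{2m}{:}Sp(2m,2)$ and $\operatorname{Aut}\mathcal M_{22}=M_{22}.2$.
- $PSL(3,4)$ has three orbits on hyperovals, each of length 56. They are permuted transitively by $P\Gamma L(3,4)$, with stabiliser $P\Sigma L(3,4)$.
- The designs Q7 and Q8 have disjoint blocks, and $PSL(3,4)$ and $M_{22}$ have rank 3 on their blocks. The disjointness graphs are the Gewirtz graph and the $M_{22}$ graph.

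## 3. Preliminaries and the examples

Write $b=|\mathcal B|$. For a point $x$, let $[x]$ be the set of blocks through $x$, and put $r=|[x]|$. The $v\times b$ incidence matrix $N$ has rank $v$, since $NN^{\mathsf T}=(r-\lambda)I+\lambda J$. So the permutation character $\pi_{\mathcal P}$ is contained in $\pi_{\mathcal B}$. If $\mathcal D$ is *symmetric*, meaning $b=v$, then these characters are equal and any two blocks meet.

**Lemma 1.**

1. *If $\mathcal D$ is $G$-pairwise transitive, then distinct intersecting blocks meet in a constant number $\mu<k$ of points. Either $\mathcal D$ is symmetric or it has disjoint blocks.*
2. *Let $G$ be 2-transitive on points. Suppose that $\mathcal D$ is symmetric, or that $\mathcal D$ has disjoint blocks and $G$ has rank 3 on blocks. Then $\mathcal D$ is $G$-pairwise transitive.*

*Proof.* (1) Transitivity makes $\mu$ constant. Given a block $B$, some block contains a point of $B$ and a point outside $B$, so $\mu<k$. If there are no disjoint blocks, then $N^{\mathsf T}N=(k-\mu)I+\mu J$ is nonsingular, so $b=v$.

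(2) In both cases $G$ is transitive on intersecting pairs and on disjoint pairs of blocks. Also $\pi_{\mathcal B}$ has norm at most 3, so it is multiplicity-free. Hence $\langle\pi_{\mathcal P},\pi_{\mathcal B}\rangle=2$, and $G$ has exactly two orbits on $\mathcal P\times\mathcal B$. ∎

By part (1), a pairwise transitive design has no repeated blocks. So we may regard blocks as sets of points and $G$ as a permutation group on $\mathcal P$.

**The examples are pairwise transitive.** Lemma 1(2) applies at once to the symmetric examples and to Q7 and Q8. It applies to Q6 because $SL(d,q)$ is transitive on ordered pairs of meeting lines and on ordered pairs of skew lines.

In Q1–Q5 the blocks fall into a set $\mathcal C$ of $r$ parallel classes, and $b=v+r-1$. The group is 2-transitive on $\mathcal C$. Indeed, in Q1 and Q2 this is the usual action on linear hyperplanes, and in Q3 the induced group is $AGL(1,5)$. In Q4 and Q5 the group is simple and point-transitive, so it fixes no complementary pair of blocks; and the nontrivial actions of $PSL(2,7)$ on 7 points and of $M_{11}$ on 11 points are 2-transitive.

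Each point lies in exactly one block of each class. So differences of rows of $N$ are orthogonal to the characteristic vectors of the classes. Comparing dimensions gives the familiar identity
$$\pi_{\mathcal B}=(\pi_{\mathcal P}-1)+\pi_{\mathcal C}.$$
Its three irreducible constituents have distinct degrees $v-1$, $1$ and $r-1$. Thus $G$ has rank 3 on blocks, and Lemma 1(2) applies.

*From now on $\mathcal D$ is $G$-pairwise transitive.*

## 4. Symmetric designs, following Kantor

Let $b=v$. If $k=v-1$ we have S1, so suppose $k<v-1$. Then $G_x$ has two orbits on blocks, of lengths $k$ and $v-k$, and fixes no block. Since $\pi_{\mathcal P}=\pi_{\mathcal B}$, this has two consequences.

- (i) *$G$ is not 3-transitive.* Otherwise the restriction of $\pi_{\mathcal P}$ to $G_x$ would be a sum of three irreducible characters, while that of $\pi_{\mathcal B}$ is a sum of at least four.
- (ii) *No element $g$ whose only fixed point is $x$ generates a normal subgroup of $G_x$.* Otherwise $g$ would fix exactly one block, and $G_x$ would fix that block.

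A block $B$ is one of the two orbits of $G_B$ on points. So the conjugacy class of $G_B$ determines $\mathcal D$ up to complementation.

Suppose $G$ is almost simple. Its actions on points and on blocks are inequivalent, 2-transitive and of the same degree. By (F1) and (i), $G$ is one of the groups in S2–S5, and there is only one choice for the class of $G_B$. Hence $\mathcal D$ is the listed design or its complement.

Suppose $G$ is affine. Property (ii) excludes (F2a), using a generator of the nontrivial group $G_0\cap GL(1,p^n)$. It also excludes (F2d), using $-1$. Property (i) excludes (F2c) and $L=SL(a,2)$. So (F2b) holds. The group $H=V{:}L$ is 2-transitive, so by Lemma 1(2) the remarks above also apply to $H$.

The normal subgroup $V$ is transitive, hence regular, on blocks. Therefore $H_B$ is a complement to $V$ that fixes no point, and it represents a nonzero class in $H^1(L,V)$. By (F4), $q=2^e$ and $L$ is $Sp(a,q)'$ (allowing $a=2$) or $G_2(q)'$. Moreover, the scalars $\mathbb F_q^*$ normalise $H$ and permute the nonzero classes transitively. So $H$ determines $\mathcal D$ up to a scalar map and complementation.

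Put $2m=ae$. The group $L$ preserves a symplectic form over $\mathbb F_q$, and hence its trace to $\mathbb F_2$. Thus $H$ acts on $\mathcal S^-(2m)$, and we may take $\mathcal D$ to be this design or its complement. Then
$$G_0\le Sp(2m,2)\cap\Gamma L(a,q)=Sp(a,q).e,$$
which gives S6 or S7.

## 5. The action on the blocks through a point

*For the rest of the paper $b>v$.* There are disjoint blocks, so
$$bk=vr,\qquad r(k-1)=\lambda(v-1),\qquad 3\le k<r,\qquad 2k\le v. \tag{1}$$

We need three more standard facts (compare [SS]). Fix $x\in B$ and count the pairs $(y,B')$ with $y\ne x$, $B'\ne B$ and $x,y\in B\cap B'$. This gives
$$(r-1)(\mu-1)=(k-1)(\lambda-1). \tag{2}$$

Next, $N^{\mathsf T}N=kI+\mu A$ for a $0/1$ matrix $A$, and $N^{\mathsf T}N$ is singular. So $-k/\mu$ is a rational eigenvalue of an integer matrix, whence
$$\mu\mid k. \tag{3}$$

Finally, the other blocks meeting $B$ form a $G_B$-orbit, and so do the blocks missing $B$. Therefore
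$$n_1=\frac k\mu(r-1)\quad\text{and}\quad n_0=b-1-n_1\quad\text{divide }|G|. \tag{4}$$

**Lemma 2.** *$G_x$ is primitive on $[x]$.*

*Proof.* Put $h=\gcd(r-1,\mu)$ and $s=(r-1)/h$. Equation (2) can be written as
$$r-\lambda=\mu\Bigl((r-1)-\frac k\mu(\lambda-1)\Bigr).$$
By (3), $h$ divides $r-\lambda$, and hence also $\lambda-1$. So $h$ divides both factors on the right. Thus $h^2\le r-\lambda\le r-1=hs$, that is, $h\le s$.

The group $G_x$ is transitive on $[x]$. Take distinct $B,B'\in[x]$, and let $\ell$ be the length of the $G_{x,B}$-orbit of $B'$. The $G$-orbit of $(x,B,B')$ has length $vr\ell$. It maps equivariantly onto the set of all ordered pairs of intersecting blocks, which has size $vr(r-1)/\mu$. Hence $r-1$ divides $\mu\ell$, so $s$ divides $\ell$.

A block of imprimitivity in $[x]$ therefore has size $c\equiv1\pmod s$. Since $r\equiv1\pmod s$, also $r/c\equiv1\pmod s$. If $1<c<r$, then
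$$r\ge(s+1)^2>hs+1=r,$$
a contradiction. ∎

**Corollary 3.** *If a normal $p$-subgroup $U$ of $G_x$ acts nontrivially on $[x]$, then it is transitive on $[x]$, and $r$ is the order of a chief factor of $G_x$ inside $U$.*

*Proof.* In a chief series of $G_x$ through $U$, take the lowest factor $X/Y$ for which $X$ acts nontrivially. Then $X/Y$ acts faithfully on $[x]$, and transitively by Lemma 2. Being abelian, it acts regularly. ∎

**Lemma 4.** *We have $r\le v-1$. If $r<v-1$, then $G_x$ has smaller rank on $[x]$ than on $\mathcal P\setminus\{x\}$. If $r=v-1$, then $\mathcal D$ is a $3$-$(v,k,\mu-1)$ design extending a symmetric design.*

*Proof.* The characteristic vectors of the sets $B\setminus\{x\}$, for $B\in[x]$, have the nonsingular Gram matrix $(k-\mu)I+(\mu-1)J$. So the permutation character of $G_x$ on $[x]$ is contained in its permutation character on $\mathcal P\setminus\{x\}$. Comparing degrees and norms gives the first two claims.

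If $r=v-1$, these sets form the dual of a symmetric $2$-$(v-1,k-1,\mu-1)$ design, and hence form such a design themselves. This holds for every $x$. ∎

## 6. Groups of affine type

Let $G=V{:}G_0$ be as in (F2).

**Two distinct blocks are disjoint if and only if they are translates.** Suppose two distinct translates met. Then all intersecting pairs would be translates. Since any two blocks meet a common block, $V$ would be transitive on $\mathcal B$, contrary to $b>v$. So distinct translates are disjoint. Such pairs exist, so by transitivity every disjoint pair consists of translates.

If $M\in[0]$ and $u\in M$, then $M+u$ meets $M$ and so equals $M$. Thus the members of $[0]$ are subgroups, of index $p^c$ say, and the blocks are their cosets. Distinct $M,M'\in[0]$ satisfy $M+M'=V$, since $M$ meets every coset of $M'$. Taking linear parts in the transitive action on intersecting pairs shows that $G_0$ is 2-transitive on $[0]$.

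Let $\Sigma$ be the set of annihilators $M^\perp\le V^*$, for $M\in[0]$. They have order $p^c$ and meet pairwise in $0$. They cover $V^*$, because a linear group has equally many orbits on $V$ and on $V^*$. Hence
$$r=\frac{p^n-1}{p^c-1},\qquad c\mid n,\qquad c\le \frac n2,\qquad r(r-1)\text{ divides }|G_0|. \tag{5}$$

We now go through (F2).

**(a)** Let $C=G_0\cap GL(1,p^n)$. The quotient $G_0/C$ is cyclic of order dividing $n$. Since $r>2$, the cyclic normal subgroup $C$ acts nontrivially on $[0]$, and so induces a regular group there. It follows that $r-1$ divides $n$, and
$$p^{n-c}=k\le r-1\le n\le2(n-c).$$
As $k>2$, this forces $k=4$, $v=16$ and $r=5$. Now $|G_0|$ is divisible by 15 and by 20, so $G_0=\Gamma L(1,16)$. The kernel of $C$ on $[0]$ is $\mathbb F_4^*$, so $[0]$ consists of the five 1-spaces over $\mathbb F_4$. This is Q3.

**(b)** Suppose first that $L=SL(a,q)$, and view $V^*$ as the dual $\mathbb F_q$-space. Let $0\ne w\in W\in\Sigma$. The stabiliser $L_w$ preserves $W$, and its orbits outside $\mathbb F_qw$ have length at least $q^{a-1}\ge|W|$. Hence $W\subseteq\mathbb F_qw$.

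This gives a $G_0$-equivariant map from $\Sigma$ onto the set of 1-spaces of $V^*$. It is bijective because $G_0$ is primitive on $\Sigma$. Since $\Sigma$ covers $V^*$, we get $W=\mathbb F_qw$. So $[0]$ consists of all $\mathbb F_q$-hyperplanes, which is Q1.

Otherwise $L$ is $Sp(a,q)'$ with $a\ge4$, or $G_2(q)'$. It is quasisimple and acts nontrivially on $[0]$, so $L/Z(L)$ is the socle of a 2-transitive group of degree $r$. By (F1), $q=2$ and $r$ is even; this includes $Sp(4,2)'\cong A_6$ and $G_2(2)'\cong PSU(3,3)$. But $r$ divides $2^n-1$, a contradiction.

**(c)** By (5), $r$ is 5 or 15. Since $A_7$ has no transitive action of degree 5, we have $r=15$ and $c=1$. This is Q2.

**(d)** By (5), $r-1=p$ if $n=2$; $r-1\in\{9,39\}$ if $v=3^4$; and $r-1\in\{27,90,363\}$ if $v=3^6$. In no case does $r-1$ divide $|G_0|$.

## 7. Groups of almost simple type

Let $T$ be as in (F1). If $T=A_v$, then every $k$-set is a block, so $\mu=k-1$, contrary to (3). We treat item 2 directly. We then show that items 3–6 force $r=v-1$, and finish with Cameron's theorem.

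### 7.1. Projective groups (item 2)

Let $T=PSL(d,q)$ with $d\ge3$ and $q$ a power of the prime $p$. The elations with centre $x$ form a minimal normal subgroup $U$ of $G_x$, of order $q^{d-1}$. Its orbits on $\mathcal P\setminus\{x\}$ are the lines through $x$, with $x$ removed.

Suppose $U$ is trivial on $[x]$. The same then holds at every point, so the blocks are subspaces. By the transitivity of $T$, all subspaces of that dimension are blocks. Two of them meet in a hyperplane of each, so $k=q\mu+1$, and (3) gives $\mu=1$. The blocks are therefore the lines, and $d\ge4$ because some are disjoint. This is Q6.

Otherwise $U$ is transitive on $[x]$ and $r=q^{d-1}$, by Corollary 3. Put $u=1+q+\dots+q^{d-2}$, so that $v=qu+1$. By (1),
$$k=ju+1,\qquad\lambda=jq^{d-2}$$
for an integer $j\ge1$ with $j+1\le2j<q$.

Since $k\equiv j+1\pmod q$, the $p$-part of $k$ divides $j+1$. So $k\mid vr$ implies $k\mid(j+1)v$. As $jv=qk-(q-j)$, it follows that $k$ divides $(j+1)(q-j)$. But $(j+1)(q-j)<2jq<2k$, so
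$$ju+1=(j+1)(q-j)<2jq.$$
The inequality forces $d=3$, and the equation then reads $q=(j+1)^2$.

Now (2) becomes $(q-1)(\mu-1)=j(jq-1)$. Hence $q-1=j(j+2)$ divides $j(j-1)$, and so $j=1$. Thus $q=4$, $k=6$ and $b=56$.

Each of the five lines through $x$ contains a second point of some block in $[x]$. By the transitivity of $U$, it contains a second point of every block in $[x]$. Since $k=6$, it contains exactly one such point of each. So the blocks are hyperovals. They form a $T$-invariant set of size 56, and we have Q7.

### 7.2. Groups of Lie rank one (item 3)

Write $q=p^e$. The group $G_x$ has a normal $p$-subgroup $U$ that is regular on $\mathcal P\setminus\{x\}$, and so acts nontrivially on $[x]$. Its structure is as follows.

- For $PSL(2,q)$, the subgroup $U$ is minimal normal in $G_x$.
- For $PSU(3,q)$, we have $|Z(U)|=q$, and $U/Z(U)$ is a chief factor of order $q^2$.
- For the Suzuki and Ree groups, including $G=Ree(3)$, the subgroup $U$ has a $G_x$-invariant series with factors of order $q$.

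By (1), $r^2>r(k-1)\ge v-1$. So Corollary 3 leaves only $PSL(2,q)$ with $r=q=v-1$, and $PSU(3,q)$ with $r=q^2$.

In the unitary case, (1) gives $k=\lambda q+1$ with $\lambda<q$. By (2), $q^2-1$ divides $\lambda(\lambda-1)$, so $\lambda=\mu=1$. Then
$$n_0=q^2(q^2-q+1)-1-(q+1)(q^2-1)=q(q-1)(q^2-q-1).$$
By (4), $q^2-q-1$ divides $|P\Gamma U(3,q)|=2e\,q^3(q^2-1)(q^3+1)$. It is coprime to $2$, $q$, $q\pm1$ and $q^2-q+1$, so it divides $e$. This is impossible, since $q^2-q-1>q>e$.

### 7.3. Items 4–6

Suppose $r<v-1$. Lemma 4 excludes the 3-transitive groups of item 5.

In item 4, $G_x=O^\pm(2n,2)$ has rank 3 on $\mathcal P\setminus\{x\}$, so by Lemma 4 it is 2-transitive on $[x]$. By (F1), this is possible only for $O^+(6,2)\cong S_8$, with $(v,r)=(36,8)$.

In item 6, $G_x$ is $A_5$, $PSL(3,2)$, $PSU(3,5){:}2$ or $McL{:}2$. By Lemma 2, $r$ is the index of a maximal subgroup of $G_x$, and $4\le r<v-1$. The possibilities [At] are
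$$(v,r)=(11,5),\ (11,6),\ (15,7),\ (15,8),\ (176,50),\ (176,126).$$

By (1), $k$ is a divisor of $vr$ with $3\le k<r$, and $k\equiv1$ modulo $(v-1)/\gcd(r,v-1)$. For these seven pairs $(v,r)$, that leaves only
$$(v,r,k,\lambda)=(15,7,3,1),\ (15,7,5,2),\ (176,50,8,2),\ (176,50,22,6).$$
The last three violate (2). The first has $n_0=16$, which does not divide $|A_7|$, contrary to (4).

### 7.4. The case $r=v-1$

It remains to treat $PSL(2,q)$ and items 4–6, now with $r=v-1$. By Lemma 4 we may apply (F3).

**Suppose $v=2k=4\mu$.** Disjoint blocks are complementary. Transitivity on intersecting pairs shows that $G$ is 2-transitive on the $b/2=v-1$ complementary pairs. This action is faithful, since the simple transitive group $T$ fixes no such pair.

So $G$ is 2-transitive in both degrees $v$ and $v-1$, and $4\mid v$. By (F1), either $v=8$ and $G=PSL(2,7)$, or $v=12$ and $G$ is $PSL(2,11)$ or $M_{11}$. For $v=12$ there are $bn_1=440$ ordered pairs of intersecting blocks, and $440$ does not divide $|PSL(2,11)|=660$. Uniqueness of the $3$-$(8,4,1)$ and $3$-$(12,6,2)$ designs now gives Q4 and Q5.

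**Otherwise** $v$ is $112$, $496$, or
$$\mu(\mu^2+3\mu+1)=22,\ 57,\ 116,\ 205,\ 330,\ \dots\qquad(\mu\ge2).$$

Then $v-1$ is $111$, $495$ or $(\mu+1)\bigl((\mu+1)^2-2\bigr)$. None of these is a prime power: in the last expression both factors exceed 2, and their greatest common divisor is at most 2. This excludes $PSL(2,q)$ of degree $q+1$.

In item 4, $v=t(2t\pm1)$ with $t=2^{n-1}$, so $v\ne112$. If $v=\mu(\mu^2+3\mu+1)$, then the second factor is odd, so $t\mid\mu$ and $v>t(2t+1)$, a contradiction. If $v=496$, then 13 divides $r-1=494$ but not $|Sp(10,2)|$, contrary to (3) and (4).

Among the degrees in items 5 and 6, only $v=22$ occurs. Then $T=M_{22}$ and $\mathcal D$ is the $3$-$(22,6,1)$ design. This is Q8, and the theorem is proved. ∎

## References

- [At] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Oxford, 1985.
- [Ba] E. Bannai, Maximal subgroups of low rank of finite symmetric and alternating groups, *J. Fac. Sci. Univ. Tokyo* 18 (1971/72).
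- [C1] P. J. Cameron, Extending symmetric designs, *J. Combin. Theory Ser. A* 14 (1973), 215–220.
- [C2] P. J. Cameron, *Permutation Groups*, Cambridge, 1999.
- [CvL] P. J. Cameron, J. H. van Lint, *Designs, Graphs, Codes and their Links*, Cambridge, 1991.
- [CHLW1] J. Chen, P. Hua, C. H. Li, Y. Wu, Locally primitive block designs, arXiv:2403.16822.
- [CHLW2] J. Chen, P. Hua, C. H. Li, Y. Wu, Locally 2-homogeneous block designs, arXiv:2603.22960.
- [DGLPP] A. Devillers, M. Giudici, C. H. Li, G. Pearce, C. E. Praeger, On imprimitive rank 3 permutation groups, *J. London Math. Soc.* 84 (2011).
- [DGLP] A. Devillers, M. Giudici, C. H. Li, C. E. Praeger, Locally $s$-distance transitive graphs and pairwise transitive designs, *J. Combin. Theory Ser. A* 120 (2013); arXiv:1308.0401.
- [DP] A. Devillers, C. E. Praeger, Pairwise transitive 2-designs, *J. Combin. Theory Ser. A* 132 (2015); arXiv:1405.3030.
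- [DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.
- [JP] W. Jones, B. Parshall, On the 1-cohomology of finite groups of Lie type, in *Proceedings of the Conference on Finite Groups (1975)*, Academic Press, 1976, 313–327.
- [K1] W. M. Kantor, Symplectic groups, symmetric designs, and line ovals, *J. Algebra* 33 (1975), 43–58.
- [K2] W. M. Kantor, Classification of 2-transitive symmetric designs, *Graphs Combin.* 1 (1985), 165–166.
- [KL] W. M. Kantor, R. A. Liebler, The rank 3 permutation representations of the finite classical groups, *Trans. Amer. Math. Soc.* 271 (1982), 1–71.
- [Li] M. W. Liebeck, The affine permutation groups of rank three, *Proc. London Math. Soc.* 54 (1987), 477–516.
- [LS] M. W. Liebeck, J. Saxl, The finite primitive permutation groups of rank three, *Bull. London Math. Soc.* 18 (1986), 165–172.
- [SS] M. S. Shrikhande, S. S. Sane, *Quasi-Symmetric Designs*, Cambridge, 1991.
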